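\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}
\title{Cycle lengths in locally connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ryj\'{a}\v{c}ek conjectured that every locally connected graph is weakly pancyclic. We prove two results on this conjecture.
(1) It is true for every graph whose cycle space is generated by triangles. In such a graph, an edge that lies on an $\ell$-cycle lies on cycles of all lengths from $3$ to $\ell.$
(2) In an arbitrary locally connected graph of circumference $c\ge 5,$ more than a quarter of the integers $3,\dots,c$ are cycle lengths, and $c-1$ and $c-2$ are among them.
Both proofs use determinants over the field of order two to turn a missing cycle length into a set of hub vertices that controls a long cycle. The full conjecture remains open.
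\end{abstract}

\section{Introduction}

All graphs are finite and simple, and undefined terms follow [3]. We write $|G|$ for the order of a graph $G,$ $N(v)$ for the neighborhood of a vertex $v,$ and $G[X]$ for the subgraph induced by $X.$ A {\it $k$-cycle} has $k$ vertices. The {\it cycle space} of $G$ is the vector space over $\F$ spanned by the edge sets of its cycles. If $uvw$ is a triangle, then $w$ is an {\it apex} of the edge $uv.$

A graph is {\it locally connected} [8] if $G[N(v)]$ is connected for every vertex $v.$ It is {\it weakly pancyclic} if it has cycles of all lengths between its girth and its circumference. Ryj\'{a}\v{c}ek proposed the following conjecture; see [14].

{\bf Conjecture 1.} Every locally connected graph is weakly pancyclic.

The conjecture is known for claw-free graphs [9] and for graphs of maximum degree at most five [1]. It is also known for locally Ore and locally Dirac graphs [6], and under other strong conditions on the neighborhoods together with a small bound on the maximum degree [4, 5, 11]. Chordal graphs, maximal planar graphs and squares of graphs are further known cases; see [10, 14]. Our first result proves the conjecture for all graphs in which every cycle is a sum of triangles, with no restriction on degrees, density or embedding.

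{\bf Theorem 2.} {\it Let $G$ be a graph whose cycle space is generated by its triangles. If an edge of $G$ lies on an $\ell$-cycle, then it lies on a $k$-cycle for every $k$ with $3\le k\le \ell.$ In particular, $G$ is weakly pancyclic.}

Every $2$-connected graph satisfying this hypothesis is locally connected. Indeed, suppose that $A$ is the vertex set of one of several components of $G[N(v)].$ Then each triangle has an even number of edges from $v$ to $A,$ whereas some cycle has exactly one. Theorem 2 contains the chordal and maximal planar cases. It also applies to bridged graphs, to cop-win graphs, and to the graph of any triangulation of a simply connected space, such as the boundary of a simplicial polytope of dimension at least three.

Our second result needs no hypothesis beyond local connectivity.

{\bf Theorem 3.} {\it Let $k\ge 3,$ and let $G$ be a locally connected graph that has no $k$-cycle but has a longer cycle. Then there are integers $L\ge 2$ and $p$ with $k<p\le k+3L-2$ such that $G$ has cycles of all the lengths $p,p+1,\dots,p+L.$}

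{\bf Corollary 4.} {\it Let $G$ be a locally connected graph of circumference $c\ge 3.$

{\rm (i)} For every $k$ with $3\le k\le c,$ more than a quarter of the integers $k,k+1,\dots,c$ are lengths of cycles of $G.$

{\rm (ii)} $G$ has a $(c-1)$-cycle if $c\ge4,$ and a $(c-2)$-cycle if $c\ge 5.$}

We know of no earlier linear lower bound on the number of cycle lengths, and no earlier proof that the length $c-1$ occurs, for locally connected graphs in general. We do not prove Conjecture 1 in full. Section 3 says where the argument stops.

Our results are related to a recent paper of Zhan [15]. Answering a question of H\"{a}ggkvist, he constructed Hamiltonian graphs of order $n$ and linear minimum degree with no $(n-2)$-cycle. Corollary 4 shows that no such graph is locally connected. Zhan's graphs are built around a set $S$ of hubs. A nearly spanning cycle must visit all of $S$ and cross each component of $G-S$ in one segment, and its length is then controlled by the edges that attach these segments to $S.$ A similar structure appears in our proofs, in the opposite direction. From a missing length $k$ we extract a hub set $S$ with $|S|<k,$ together with a long cycle that can be enlarged to contain $S$ and that crosses each tree of a forest outside $S$ at most once. We then study the attaching edges.

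The hub set comes from a parity argument. Parity has long been used to find a second cycle, notably by Thomason [12], Thomassen [13], and Cameron and Thomassen [7]. Determinants in characteristic two were applied to Hamilton cycles by Bj\"{o}rklund [2]. We need none of their theorems. The only outside fact used is the description of spanning trees by incidence determinants that underlies Kirchhoff's matrix-tree theorem.

Section 2 contains the proofs, and Section 3 lists some open problems.

\section{Proofs of the main results}

Both theorems are proved in the following setting. Let $G$ be a connected graph of order $n,$ let $k\ge3,$ and let $st$ be an edge that lies on a cycle of length greater than $k$ but on no $k$-cycle. The edge $st$ itself counts as an $(s,t)$-path. No $(s,t)$-path has exactly $k$ vertices. We call an $(s,t)$-path {\it long} if it has more than $k$ vertices, and {\it short} otherwise.

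\medskip
\noindent\textit{The determinant of a path.}
Let $\mathcal E$ be the vector space over $\F$ with basis $E(G).$ We identify a cycle with the sum of its edges. For $x\in\mathcal E,$ let $\varepsilon_e(x)$ be the coefficient of the edge $e$ in $x.$ For a vertex $v,$ let $\delta_v(x)$ be the sum of $\varepsilon_e(x)$ over the edges $e$ incident with $v.$ Every $\delta_v$ vanishes on the cycle space.

An $(s,t)$-path $P$ determines $n-1$ linear functionals:
\[
 \varepsilon_e\quad (e\in E(P)),\qquad\qquad \delta_v\quad (v\notin V(P)).
\]
For $x_1,\dots,x_{n-1}\in\mathcal E,$ form the matrix whose rows are indexed by these functionals and whose $i$th column lists their values on $x_i.$ Denote its determinant by $D_P(x_1,\dots,x_{n-1}).$ The function $D_P$ is linear in each argument, vanishes when two arguments are equal, and does not depend on their order.

We use the following standard fact. Take the incidence matrix over $\F$ of a multigraph, with zero columns for loops, and delete one row. A square submatrix using all remaining rows has determinant $1$ if and only if its columns form a spanning tree.

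{\bf Lemma 5.} {\it {\rm (i)} If $x_1,\dots,x_{n-1}$ are edges, then $D_P(x_1,\dots,x_{n-1})=1$ if and only if they form a spanning tree containing $P.$

{\rm (ii)} If some $x_i$ is a cycle, then $\sum_P D_P(x_1,\dots,x_{n-1})=0,$ where the sum is over all $(s,t)$-paths.}

{\bf Proof.} (i) We may assume that the edges are distinct and include $E(P),$ since otherwise the determinant is zero. Expand along the rows $\varepsilon_e.$ What remains is the incidence determinant of the other edges in the multigraph $G/P$ obtained by contracting $P,$ with the row of the contracted vertex deleted. It equals $1$ exactly when these edges form a spanning tree of $G/P.$

(ii) A spanning tree contains exactly one $(s,t)$-path. Hence, by (i),
\[
 \sum_P D_P(x_1,\dots,x_{n-1})=\det\bigl(\delta_v(x_i)\bigr)_{v\ne t,\ 1\le i\le n-1}
\]
whenever the $x_i$ are edges. Both sides are multilinear, so the identity holds for all arguments. A cycle gives a zero column on the right. \hfill$\Box$

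\medskip
\noindent\textit{Construction of the hub set.}
Put
\[
 \Omega=\sum_{P\ {\rm long}}D_P.
\]
A long path extends to a spanning tree, so $\Omega$ is not identically zero by Lemma 5(i). Choose triangles $\Delta_1,\dots,\Delta_m,$ with $m\ge0$ as large as possible, such that the function
\[
 \Phi(y_1,\dots,y_{n-1-m})=\Omega(\Delta_1,\dots,\Delta_m,y_1,\dots,y_{n-1-m})
\]
is not identically zero. By the maximality of $m,$
\[
 \Phi\ \text{vanishes whenever one of its arguments is a triangle.}\eqno(1)
\]
Define
\[
 S=\{s,t\}\cup V(\Delta_1)\cup\dots\cup V(\Delta_m),\qquad Y=V(G)\setminus S.
\]

A list $F$ of $n-1-m$ edges is {\it admissible} if $\Phi(F)=1.$ Such a list has no repeated edge, so we regard it as a set. Admissible sets exist by multilinearity. An $(s,t)$-path is {\it transversal} if it contains distinct edges $e_1,\dots,e_m$ with $e_i\in E(\Delta_i)$ for every $i.$

{\bf Lemma 6.} {\it {\rm (i)} For every admissible set $F$ there is a long transversal path $P$ such that $E(P)\subseteq F\cup E(G[S])$ and $E(P)\cup F$ is a spanning tree of $G.$

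{\rm (ii)} If $P$ is transversal, then the vertices of $S\setminus V(P)$ are apexes of distinct edges of $P$ that lie in $G[S].$

{\rm (iii)} $|S|\le k-1.$}

{\bf Proof.} Let $F$ be admissible, and let $P$ be any $(s,t)$-path with
\[
 D_P(\Delta_1,\dots,\Delta_m,F)=1. \eqno(2)
\]
Apply the Laplace expansion along the rows $\delta_v.$ The columns $\Delta_i$ vanish in these rows. Hence there is a set $F_0\subseteq F$ for which both the minor on the rows $\delta_v$ and the columns $F_0,$ and its complementary minor, are nonzero.

The first minor shows that $F_0$ is a spanning tree of $G/P.$ A nonzero term of the second minor matches the edges of $P$ with the columns $\Delta_1,\dots,\Delta_m$ and $F\setminus F_0.$ So $E(P)$ consists of $F\setminus F_0$ and distinct edges $e_i\in E(\Delta_i).$ Thus $P$ is transversal, and $E(P)\cup F=E(P)\cup F_0$ is a spanning tree. Since $\Phi(F)=1,$ some long path satisfies (2). This proves (i).

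A vertex of $S\setminus V(P)$ belongs to some $\Delta_i.$ Both ends of $e_i$ lie on $P,$ so this vertex is the third vertex of $\Delta_i.$ Different vertices therefore give different indices $i,$ and (ii) follows.

Statement (iii) is clear if $m=0.$ Let $m\ge1.$ The number of long paths satisfying (2) is odd, and by Lemma 5(ii) the total number of paths satisfying (2) is even. Hence there is a short transversal path $P'.$ Using (ii), insert the vertices of $S\setminus V(P')$ into $P'$ one at a time. This gives $(s,t)$-paths of all orders from $|P'|\le k-1$ to $|V(P')\cup S|\ge|S|.$ None of them has order $k,$ so $|S|\le k-1.$ \hfill$\Box$

\medskip
{\bf Proof of Theorem 2.}
We may assume that $G$ is connected. Suppose that an edge $st$ lies on a cycle longer than $k$ but on no $k$-cycle, where $k\ge 3,$ and construct $\Phi$ and $S$ as above. Since the triangles generate the cycle space, (1) shows that $\Phi$ vanishes whenever one of its arguments is a cycle.

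Choose a spanning tree $T_0$ of $G$ that contains a spanning tree of each component of $G[S].$ Every edge outside $T_0$ is the sum of its fundamental cycle and some edges of $T_0.$ Expanding $\Phi$ on an admissible set therefore yields an admissible set $F\subseteq E(T_0).$ By Lemma 6(i), some long path $P$ lies in $T_0\cup G[S].$

Contracting each component of $G[S]$ turns $T_0\cup G[S]$ into a tree. The vertices $s$ and $t$ are adjacent, so they lie in the same component of $G[S].$ Thus the edges of $P$ outside $G[S]$ form a closed trail in this tree, and so there are no such edges. It follows that $|S|\ge|P|>k,$ contrary to Lemma 6(iii). \hfill$\Box$

\medskip
{\bf Proof of Theorem 3.}
Choose an edge $st$ on a cycle longer than $k,$ pass to the component containing it, and construct $\Phi,$ $S$ and $Y$ as above. A long path has more than $|S|$ vertices, so it must enter $Y.$ We will choose an admissible set for which many edges of the resulting long path have unused apexes in $Y.$

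By Lemma 6(i), every admissible set $F$ is a forest. Moreover, the edges of the spanning tree $E(P)\cup F$ that meet $Y$ all belong to $F.$ Hence every vertex of $Y$ is joined to $S$ by a path in $F.$

\medskip
\noindent\textit{Exchange rules.}
Let $F$ be admissible. We write $F-e+f$ for the list obtained by replacing $e$ with $f.$ An edge {\it leaves} a vertex set $A$ if it has exactly one end in $A.$

\smallskip
(R1) {\it If $e\in F$ and $e,f,g$ form a triangle, then $F-e+f$ or $F-e+g$ is admissible.}

(R2) {\it If $A\subseteq Y$ and an edge $f\notin F$ leaves $A,$ then $F-e+f$ is admissible for some $e\in F$ that leaves $A.$}

(R3) {\it Suppose that $F+f$ contains a cycle $C,$ and let $e\ne f$ be an edge of $C.$ If one of the two components of $C-e-f$ lies in $Y,$ then $F-e+f$ is admissible.}
\smallskip

Rule (R1) follows from (1) and linearity.

For (R2), we first show that for every $v\in Y$ and every set $H$ of $n-m$ edges,
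\[
 \sum_{e\in H,\ e\ {\rm incident\ with}\ v}\Phi(H-e)=0. \eqno(3)
\]
Let $f_1,\dots,f_d$ be the edges of $H$ at $v,$ and let $H_0$ consist of the other edges of $H.$ Fix an edge $x=vu$ of $G.$ Since $G[N(v)]$ is connected, it contains a path from the other end of $f_i$ to $u.$ Let $z_i$ be the sum of the edges of this path. Then $f_i+x+z_i$ is a sum of triangles, and by (1) we may replace the argument $f_i$ by $x+z_i.$

Now $\Phi$ vanishes if two arguments equal $x.$ It also vanishes if no argument involves an edge at $v,$ because every admissible set has an edge at $v.$ Therefore
\[
 \Phi(H-f_j)=\sum_{i\ne j}\varphi_{ij},\qquad\text{where}\quad
 \varphi_{ij}=\Phi\bigl(H_0,\,x,\,(z_l)_{l\ne i,j}\bigr).
\]
Since $\varphi_{ij}=\varphi_{ji},$ summing over $j$ gives (3).

Take $H=F+f$ and sum (3) over $v\in A.$ Edges with both ends in $A$ are counted twice. So the sum of $\Phi(H-e)$ over the edges $e\in H$ leaving $A$ is zero. The term $e=f$ equals $1,$ and (R2) follows.

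For (R3), apply (R2) to the vertex set $A$ of the given component. The only edges of $C$ that leave $A$ are $e$ and $f.$ Deleting any other edge that leaves $A$ keeps the cycle $C,$ and so does not give an admissible set.

\medskip
\noindent\textit{Choice of the admissible set.}
For an admissible set $F,$ the components of the forest that $F$ induces on $Y$ are called {\it pieces}. A piece is {\it active} if at least two edges of $F$ join it to $S.$

Consider the paths in $F$ that have both ends in $S$ and a nonempty interior contained in $Y.$ Their edges are the {\it core edges}, and their interior vertices are the {\it core vertices}. The core vertices of an active piece form a subtree, and an inactive piece has no core vertices. A core vertex is {\it plain} if it is incident with exactly two core edges, and is a {\it branch vertex} otherwise. An {\it attachment} is a core edge with an end in $S.$ Every edge of $F$ from an active piece to $S$ is an attachment.

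The other vertices of $Y$ are {\it free}. They form pendant trees of $F,$ each hanging by one edge from a core vertex or from a vertex of $S.$

Define the {\it weight} of $F$ to be
\[
 2\,(\text{number of core vertices})+3\,(\text{number of active pieces}).
\]
Call an attachment {\it bare} if its end in $Y$ is plain and it has no apex in $Y.$ Choose an admissible set $F$ of minimum weight and, subject to this, with the fewest bare attachments.

Suppose that a free vertex $w$ is adjacent in $G$ to a core vertex $v,$ and that $wv\notin F.$ Let $A$ consist of $w$ and its descendants in its pendant tree. Exactly one edge of $F$ leaves $A,$ and by (R2) we may replace it with $wv.$ This does not change the core edges or the weight. We call this operation {\it hanging $w$ from $v$}; if $wv\in F$ already, it does nothing.

In the exchanges below, the pendant trees stay pendant. So no free vertex becomes a core vertex, except for a named vertex $w$ in Claims 1 and 4.

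\medskip
\noindent\textit{Separation of the active pieces.}

{\bf Claim 1.} {\it If two core vertices $v_1,v_2$ are adjacent in $G,$ or have a common free neighbor $w,$ then they lie in the same piece.}

Suppose not. In the first case put $f=v_1v_2.$ In the second case hang $w$ from $v_1$ and put $f=wv_2.$ Apply (R2) to the piece containing $v_1.$ An attachment of this piece is replaced by $f,$ and two active pieces merge. The number of active pieces drops by at least one, and the only possible new core vertex is $w.$ The weight decreases, a contradiction.

\medskip
\noindent\textit{Existence of free apexes.}

{\bf Claim 2.} {\it Every attachment $xv$ with $x\in S$ and $v$ plain has a free apex.}

Let $vu$ be the other core edge at $v,$ and let $x=x_0,x_1,\dots,x_j=u$ be a path in $G[N(v)].$ For $x_i\in S$ put $F_i=F-vx+vx_i.$

Suppose that $x_i,x_{i+1}\in S$ and that $F_i$ is admissible. Then $F_i$ has the same weight as $F.$ Replacing $vx_i$ by $x_ix_{i+1}$ would make $v$ free and lower the weight. Hence $F_{i+1}$ is admissible by (R1). In particular $x_{i+1}\ne u,$ since otherwise $F_{i+1}$ would repeat the edge $vu.$

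It follows that the path meets $Y.$ If $x_{i+1}$ is its first vertex in $Y,$ then $F_i$ is admissible and $vx_i$ has the apex $x_{i+1}\in Y.$ If $xv$ were bare, then $F_i$ would have the same weight as $F$ and fewer bare attachments. So $xv$ has an apex $w\in Y.$

Suppose that $w$ is a core vertex. By Claim 1 it lies in the piece of $v.$ Then $F-xv+xw$ is admissible by (R3). In this set $v$ is free, and the number of active pieces is unchanged. This contradicts the minimality of the weight, so $w$ is free.

{\bf Claim 3.} {\it Let $uv$ be a core edge with $u,v\in Y.$ Suppose that $u$ and $v$ are plain and that no core edge joins either of them to a branch vertex. Then $uv$ has a free apex.}

The graph $G[N(u)]$ is connected and has at least two vertices, so $uv$ has an apex $w.$

Suppose that $w$ is a core vertex. It lies in the piece of $u$ and $v$ by Claim 1. By symmetry we may assume that the path from $u$ to $w$ in this piece passes through $v.$ Then $F-uv+uw$ is admissible by (R3). In this set $v$ is free and the pieces have the same vertex sets as before, so the weight is smaller.

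Suppose next that $w\in S.$ By (R1) and symmetry we may assume that $F-uv+uw$ is admissible. In this set the piece of $u$ and $v$ has split in two, and $v$ is free. Let $vv'$ be the other core edge of $F$ at $v.$ If $v'\in S,$ then the new piece containing $v$ is inactive, and the weight drops by at least $2.$ If $v'\in Y,$ then $v'$ was plain and is now free as well. The weight then changes by at most $-4+3<0.$

Both cases contradict the choice of $F,$ so $w$ is free.

\medskip
\noindent\textit{The passages of the long path.}
Let $P$ be the long transversal path given by Lemma 6(i), and let $T$ be the spanning tree with edge set $E(P)\cup F.$ A {\it passage} is a subpath
\[
 v_0v_1\cdots v_rv_{r+1}\qquad(r\ge1)
\]
of $P$ with $v_0,v_{r+1}\in S$ and $v_1,\dots,v_r\in Y.$ Its edges belong to $F,$ so they are core edges. In particular, no free vertex lies on $P.$ Since $T$ has no cycle, different passages go through different pieces.

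Call the edge $v_iv_{i+1}$ of a passage {\it good} if none of $v_{i-1},v_i,v_{i+1},v_{i+2}$ is a branch vertex, where indices outside $\{1,\dots,r\}$ are ignored. By Claims 2 and 3, every good edge has a free apex.

{\bf Claim 4.} {\it A free vertex $w$ is an apex of at most two good edges.}

By Claim 1, all good edges with apex $w$ lie on one passage. If there are three, then two of them are $v_iv_{i+1}$ and $v_jv_{j+1}$ with $i+2\le j\le r.$ The vertices $v_{i+1}$ and $v_{i+2}$ are plain.

Hang $w$ from $v_j.$ Apply (R3) to the cycle $v_iv_{i+1}\cdots v_jwv_i,$ replacing $v_iv_{i+1}$ with $v_iw.$ Then apply (R3) to the triangle $wv_jv_{j+1},$ replacing $v_jv_{j+1}$ with $wv_{j+1}.$ The resulting set is admissible and has the same number of active pieces. The vertices $v_{i+1}$ and $v_{i+2}$ have become free, and only $w$ can have become a core vertex. So the weight has decreased, a contradiction.

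\medskip
\noindent\textit{Counting the cycle lengths.}
Let $q$ be the number of passages, and put
\[
 p=|P|,\qquad R=|V(P)\cap Y|,\qquad \mu=|S\setminus V(P)|.
\]
Then $p=|S|-\mu+R.$ Since $p\ge k+1$ and $|S|\le k-1,$ we have
\[
 R-\mu\ge p-k+1\ge2. \eqno(4)
\]
In particular, $q\ge1.$

There are at most $\mu$ branch vertices on $P.$ Indeed, from each of them a path of core edges starts with an edge outside $P$ and ends in $S.$ As $T$ is a tree containing $P,$ these paths do not return to $P$ and are pairwise disjoint. So they end at distinct vertices of $S\setminus V(P).$

The passages have $R+q$ edges in all, and each branch vertex prevents at most four of them from being good. Let $\eta$ be the largest number of edges of passages that can be assigned distinct free apexes. Claim 4 gives
\[
 2\eta\ge R+q-4\mu. \eqno(5)
\]

Put $L=\mu+\eta.$ By Lemma 6(ii), the $\mu$ vertices of $S\setminus V(P)$ are apexes of distinct edges of $P$ in $G[S].$ These edges are different from the $\eta$ chosen edges of the passages. We may therefore insert all $L$ apexes into $P,$ one at a time. Adding the edge $st$ to the resulting paths gives cycles of lengths $p,p+1,\dots,p+L.$ By (4) and (5),
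\[
 p-k\le R-\mu-1\le 2\eta+3\mu-q-1\le 3L-2.
\]

It remains to show that $L\ge2.$ This is clear if $\mu\ge2.$ If $\mu=0,$ then (4) and (5) give $2\eta\ge3,$ so $\eta\ge2.$ If $\mu=1,$ then $R\ge3$ by (4), and $P$ contains at most one branch vertex. Hence the first or last interior vertex of some passage is plain. Claim 2 then gives $\eta\ge1,$ so $L\ge2.$ \hfill$\Box$

\medskip
{\bf Proof of Corollary 4.}
(i) We divide $k,\dots,c$ into blocks of consecutive integers, working upwards. Let $j\le c$ be the least integer not yet in a block. If $G$ has a $j$-cycle, take $\{j\}$ as the next block. Otherwise apply Theorem 3 to $j$ and take $\{j,\dots,p+L\},$ noting that $p+L\le c.$ This block has at most $4L-1$ members, and at least $L+1$ of them are cycle lengths. So in every block more than a quarter of the members are cycle lengths.

(ii) If $G$ has no $k$-cycle and $3\le k<c,$ then Theorem 3 gives $c\ge p+L\ge k+3.$ \hfill$\Box$

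\section{Open problems}

The obstacle to a full proof of Conjecture 1 lies in the passages. The short path in Lemma 6 can be enlarged until it contains $S,$ but it may avoid the passages of the long path. When triangles generate the cycle space, the passages can be removed altogether. In general we can show only that they supply further cycle lengths above the missing one. Triangulated surfaces are a natural next case, and those of positive genus need not satisfy the hypothesis of Theorem 2.

{\bf Problem 7.} Prove that the graph of every triangulation of a closed surface is weakly pancyclic.

We have not tried to optimize the constant in Corollary 4.

{\bf Problem 8.} Does every locally connected graph of circumference $c$ have $(1-o(1))c$ different cycle lengths?

In Conjecture 1, local connectivity cannot be weakened to the condition that every edge lies in a triangle. To see this, take a $j$-cycle with $j\ge5$ and give each edge a new apex. The cycle lengths of the resulting graph are $3$ and $j,j+1,\dots,2j.$ This example does not decide the following question.

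{\bf Question 9.} Let $G$ be a Hamiltonian graph of order $n\ge4$ in which every edge lies in a triangle. Must $G$ contain an $(n-1)$-cycle?

\section*{\normalsize Declaration of AI Use}

This paper was written by an AI system. No proof relies on computation.

\end{document}
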